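\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsl{#1}}
\newcommand{\fine}{\hfill$\diamond$\par\medskip}

\title{Sharp asymptotics of the constants for multiplication in Sobolev spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{nd}$ be the best constant in the inequality
$\|fg\|_n\le K_{nd}\|f\|_n\|g\|_n$ on $H^n(\R^d,\C)$, $n>d/2$. Morosi and
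Pizzocchero found an upper bound $K^+_{nd}$, and lower bounds which reach about
$81.6\%$ of it for $n\to(d/2)^+$ and $79.3\%$ for $n\to+\infty$. We close both
gaps: in every dimension, $K_{nd}/K^+_{nd}$ tends to $2\sqrt2/\pi$ in the first
limit and to $[(71-17\sqrt{17})/2]^{1/4}$ in the second. We also find the exact
value $K_{11}=\sqrt{8/(20-9\log3)}$. After a natural normalization, the sharp
constant is nondecreasing in $d$ at fixed $n-d/2$, and converges to the best
constant of a convolution inequality on the half line. Finally,
$K^+_{nd}/2\le K_{nd}<K^+_{nd}$ for all $n$ and $d$.
\end{abstract}

\noindent\textbf{Keywords:} Sobolev spaces, sharp constants, pointwise product,
weighted convolution.

\noindent\textbf{AMS Subject classifications:} 46E35, 26D10, 26D15.

\section{Introduction.}
Quantitative arguments for PDEs with polynomial nonlinearities often need a
value for the norm of the product in $H^n(\R^d,\C)$, $n>d/2$. This norm is the
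smallest $K_{nd}$ such that
\[
\|fg\|_n\le K_{nd}\|f\|_n\|g\|_n\qquad\text{for all }f,g\in H^n(\R^d,\C).
\]
Morosi and Pizzocchero \cite{MP} bounded it from above by a quantity $K^+_{nd}$
obtained from the Cauchy--Schwarz inequality, and from below by means of trial
functions. They proved that, for fixed $d$,
\begin{align}
K^+_{nd}&=\frac{M_d}{\sqrt{n-d/2}}\,[1+O(n-d/2)]&&\text{for }n\to(d/2)^+,\label{old1}\\
K^+_{nd}&=T_d\,\frac{(2/\sqrt3)^n}{n^{d/4}}\,[1+O(1/n)]&&\text{for }n\to+\infty,\label{old2}
\end{align}
where $M_d:=[2^{d-1}\pi^{d/2}\Gamma(d/2)]^{-1/2}$ and
$T_d:=3^{(d+1)/4}2^{-d}\pi^{-d/4}$. Their lower bounds are smaller by the
factors $\sqrt{2/3}$ and $(5/3)^{1/2}7^{-1/4}$, respectively. So the leading
coefficient of $K_{nd}$ was left undetermined in both limits.

Here we work with the sharp constant itself. The results are the following.

\noindent i) For $n\to(d/2)^+$, Eq.\,\eqref{old1} holds for $K_{nd}$ if the
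right hand side is multiplied by $2\sqrt2/\pi=0.9003\ldots$

\noindent ii) For $n\to+\infty$, Eq.\,\eqref{old2} holds for $K_{nd}$ if the
right hand side is multiplied by $[(71-17\sqrt{17})/2]^{1/4}=0.8206\ldots$

\noindent iii) $K_{11}=\sqrt{8/(20-9\log3)}=0.8894\ldots$, and this value is attained.

\noindent iv) Let $S_{nd}$ be the sharp constant of the imbedding into
$L^\infty$. At fixed $n-d/2$, the ratio $K_{nd}/S_{nd}$ is nondecreasing in
$d$, and we identify its limit for $d\to\infty$.

\noindent v) For all $n$ and $d$, the ratio of $K_{nd}$ to
$S_{nd}(2/\sqrt3)^{n-d/2}$ lies between $4/5$ and $8/5$. The bound $K^+_{nd}$
is never sharp, and is never more than twice the sharp constant.

We do not obtain a closed formula for $K_{nd}$ when $(n,d)\ne(1,1)$, and the
constants in v) are not optimal.

\head{Connections with previous works.} The closest works are \cite{MP} and its
sequel \cite{MP2}, which allows three different Sobolev orders. The sequel finds
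the sharp asymptotics for $H^{2n}\times H^{2n}\to H^n$, where its upper and
lower bounds merge; for equal orders it reports the bounds of \cite{MP}. To our
knowledge these have not been improved since. In i) and ii) neither the upper
nor the lower bounds of \cite{MP} give the true coefficient, so both have to be
replaced.

The Fourier formulation, the Cauchy--Schwarz bound, and the use of Gaussians
with the Laplace method for large $n$ are taken from \cite{MP}. The
representation of Bessel kernels as mixtures of Gaussians is classical
\cite[Ch.\,V]{St}. Behind i) lies the inequality
$\int_0^1y^2y'^2\le(4/\pi^2)(\int_0^1y'^2)^2$ for $y(0)=0$, a member of the
family of Opial type inequalities studied by Boyd \cite{Bo}; we prove a
perturbed version of it. For ii) we use the sharp Young inequality of Beckner
\cite{Be} and Brascamp and Lieb \cite{BL}. The lower bound in v) uses the easy
half of the duality between such inequalities and entropy \cite{CC}.

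\head{Organization of the paper.} The results are stated in Section \ref{desc},
and the tools are collected in Section \ref{back}. Section \ref{dim} treats the
dependence on $d$, on which the later sections rely. Sections \ref{small} and
\ref{large} treat the two limits, Section \ref{one} the constant $K_{11}$, and
Section \ref{all} the bounds for arbitrary $n,d$.

\head{Notations.} As in \cite{MP}, the Fourier transform $f\mapsto\hat f$ is
unitary, so that $\widehat{fg}=(2\pi)^{-d/2}\hat f*\hat g$, and
$\|f\|_n^2:=\int(1+|k|^2)^n|\hat f(k)|^2dk$. Expectations are denoted by $\E$.
Throughout the paper,
\begin{equation}
\nu:=n-\frac d2>0,\qquad
S_{nd}:=\Big[\frac{\Gamma(\nu)}{(4\pi)^{d/2}\Gamma(n)}\Big]^{1/2},\qquad
c_{nd}:=\frac{\Gamma(n)}{\pi^{d/2}\Gamma(\nu)}.
\end{equation}
By \cite{MP0}, $S_{nd}$ is the best constant in $\|f\|_{L^\infty}\le S_{nd}\|f\|_n$.

\section{Description of the main results.}\label{desc}
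\begin{defi}
Let $p$ be a positive probability density on $\R^d$ or on $(0,+\infty)$, and
$\|a\|_p^2:=\int|a|^2/p$. We write $\kappa(p)$ for the best constant in
$\|a*b\|_p\le\kappa(p)\|a\|_p\|b\|_p$. Furthermore, we put
\begin{equation}
\kappa_{\nu d}:=\frac{K_{nd}}{S_{nd}},\qquad
\kappa_{\nu\infty}:=\kappa(q_\nu),\qquad
q_\nu(\si):=\frac{\si^{-\nu-1}e^{-1/\si}}{\Gamma(\nu)}\quad(\si>0).
\end{equation}
\end{defi}

\head{Dependence on the dimension.} The first result, proved in Sect.\,\ref{dim},
identifies for each $\nu$ the optimal bound on $\kappa_{\nu d}$ that does not
depend on $d$.

\begin{prop}\label{pdim}
For all $\nu>0$,
\[
1\le\kappa_{\nu1}\le\kappa_{\nu2}\le\dots\le\kappa_{\nu\infty}<+\infty,
\qquad\lim_{d\to\infty}\kappa_{\nu d}=\kappa_{\nu\infty}.
\]
\end{prop}

\head{The limit $n\to(d/2)^+$.} The next statement is proved in Sect.\,\ref{small}.

\begin{prop}\label{psmall}
For $\nu\to0^+$ one has $\kappa_{\nu d}=4/\pi+O(\nu)$, uniformly in
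$1\le d\le\infty$. In particular, for fixed $d$,
\begin{equation}\label{new1}
K_{nd}=\frac{2\sqrt2}{\pi}\,\frac{M_d}{\sqrt{n-d/2}}\,[1+O(n-d/2)].
\end{equation}
\end{prop}

\head{The limit $n\to+\infty$.} The next statement is proved in Sect.\,\ref{large}.

\begin{prop}\label{plarge}
Let $\omega:=[(71-17\sqrt{17})/2]^{1/4}$, and
\[
Q_*:=3^{1/4}\omega=1.0800\ldots,\qquad Q^*:=[24(47-13\sqrt{13})]^{1/4}=1.3234\ldots
\]
i) For fixed $d$ and $n\to+\infty$ one has
$\kappa_{\nu d}=Q_*(4/3)^{\nu/2}[1+O(1/\nu)]$, that is,
\begin{equation}\label{new2}
K_{nd}=\omega\,T_d\,\frac{(2/\sqrt3)^n}{n^{d/4}}\,[1+O(1/n)].
\end{equation}
ii) For $\nu\to+\infty$ one has $\kappa_{\nu\infty}=Q^*(4/3)^{\nu/2}[1+O(1/\nu)]$.
\end{prop}

Together with Prop.\,\ref{pdim}, this gives
$Q_*-O(1/\nu)\le(3/4)^{\nu/2}\kappa_{\nu d}\le Q^*+O(1/\nu)$ uniformly in $d$,
and both constants are optimal. In particular, the limits $\nu\to\infty$ and
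$d\to\infty$ do not commute. We do not determine the limit when $d$ and $\nu$
diverge at comparable rates.

\head{An exact value.} The next statement is proved in Sect.\,\ref{one}.

\begin{prop}\label{pone}
One has
\begin{equation}
K_{11}=\sqrt{\frac{8}{20-9\log3}}\,.
\end{equation}
This value is attained for $g=f$, where $f:\R\to(0,1/2]$ is defined by
\begin{equation}\label{extr}
|x|=\int_{f(x)}^{1/2}\sqrt{\frac{1-4u^2}{1-u^2}}\;\frac{du}{u}.
\end{equation}
Moreover, $K_{nd}\ge K_{11}K^+_{nd}$ whenever $n=(d+1)/2$.
\end{prop}

\head{Bounds for arbitrary $n$ and $d$.} The last statement is proved in Sect.\,\ref{all}.

\begin{prop}\label{pall}
For all $d\ge1$ and $n>d/2$,
\begin{equation}
\frac45\Big(\frac43\Big)^{\nu/2}S_{nd}\le K_{nd}<K^+_{nd}\le
\frac85\Big(\frac43\Big)^{\nu/2}S_{nd}.
\end{equation}
\end{prop}

For the individual values of $(n,d)$ tabulated in \cite{MP}, the numerical lower
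bounds given there are better than the one in Prop.\,\ref{pall}, whose point is
its uniformity.

\head{Table 1. Information on $K_{nd}/K^+_{nd}$.}
\begin{center}
\begin{tabular}{l||c|c}
 & from \cite{MP} & here\\ \hline\hline
$n\to(d/2)^+$, any $d$ & $[0.816,1]$ & $0.9003\ldots$\\
$n\to+\infty$, any $d$ & $[0.793,1]$ & $0.8206\ldots$\\
$n=d=1$ & $[0.842,1]$ & $0.8894\ldots$\\
$n=(d+1)/2$, $d=2,3,4$ & $\ge0.865,\ 0.875,\ 0.880$ & $[0.8894,1)$\\
all $n,d$ & $\le1$ & $[1/2,1)$
\end{tabular}
\end{center}

\section{Some background.}\label{back}
\head{Weighted convolutions.} For a kernel $m\ge0$ we put
\[
\N(m):=\sup\iint m(x,y)A(x)B(y)C(x+y)\,dx\,dy,
\]
the sup being over nonnegative $A,B,C$ of unit $L^2$ norm. The functional $\N$
is monotone, homogeneous and subadditive. Duality and the substitutions
$a=A\sqrt p=\phi p$, etc., give
\begin{equation}\label{dual}
\kappa(p)=\N(m_p)=\sup\E[\phi(X)\psi(Y)\chi(X+Y)],\qquad
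m_p(x,y)^2:=\frac{p(x)p(y)}{p(x+y)}.
\end{equation}
Here $X,Y$ are independent with density $p$, and $\phi,\psi,\chi$ range over the
nonnegative unit vectors of $L^2(p\,dx)$. The choice $\phi=\psi=\chi=1$ shows
that $\kappa(p)\ge1$.

For $a,b\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\frac{(a*b)^2}{p}\le R_p\cdot\Big(\frac{a^2}{p}*\frac{b^2}{p}\Big),\qquad
R_p:=\frac{p*p}{p},
\end{equation}
so $\kappa(p)^2\le\sup R_p$. Suppose $\kappa(p)$ is finite. For fixed $\chi$,
the expectation in \eqref{dual} is a bounded symmetric bilinear form on a real
Hilbert space, so its norm can be computed on the diagonal. Since the kernel is
nonnegative, we obtain
\begin{equation}\label{diag}
\kappa(p)=\sup\{\|a*a\|_p:\ a\ge0,\ \|a\|_p=1\}.
\end{equation}

\head{The Sobolev case.} The function $p_{\nu d}(k):=c_{nd}(1+|k|^2)^{-n}$ is a
probability density on $\R^d$. We have
$\|f\|_n^2=c_{nd}\|\hat f\|^2_{p_{\nu d}}$ and $S_{nd}^2=(2\pi)^{-d}/c_{nd}$, whence
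\begin{equation}
\kappa_{\nu d}=\kappa(p_{\nu d}).
\end{equation}
We use the following facts from \cite[Prop.\,2.2, Lemmas 4.1, 4.2]{MP}, with
$R=R_{p_{\nu d}}$. The upper bound of that paper is
$K^+_{nd}=S_{nd}\sqrt{\sup R}$. The function $R$ is real analytic on $\R^d$
(it is given by a hypergeometric function of $|k|^2$), and tends to $2$ at
infinity. If $\nu\le1/2$, then $\sup R=2$.

\head{The sharp Young inequality \cite{Be,BL}.} Let $1<r_1,r_3<\infty$ with
$2/r_1+1/r_3=2$, and denote conjugate exponents by a prime. The best constant
$\mathcal Y$ in
\begin{equation}\label{young}
\iint_{\R^2}f(x)g(y)h(x+y)\,dx\,dy\le\mathcal Y\,\|f\|_{L^{r_1}}\|g\|_{L^{r_1}}\|h\|_{L^{r_3}}
\end{equation}
is attained at $f=g=e^{-\lambda r_1'x^2}$, $h=e^{-\lambda r_3'x^2}$, for every $\lambda>0$.

\head{Laplace integrals \cite{Wo}.} Let $\Phi,\theta$ be smooth on a compact
cube centered at $0\in\R^j$, with $\theta(0)>0$. Suppose that $\Phi$ has a
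unique minimum $\Phi(0)=0$, and that its quadratic part $\Phi_2$ at $0$ is
positive definite. Then
\[
\int\theta e^{-N\Phi}=\theta(0)\int_{\R^j}e^{-N\Phi_2}\;[1+O(1/N)]
\qquad\text{for }N\to+\infty.
\]
We also use $\Gamma(N+a)/\Gamma(N+b)=N^{a-b}[1+O(1/N)]$ and Stirling's formula.

\section{Proofs for the dependence on the dimension.}\label{dim}
\begin{lem}\label{lR}
For all $\nu>0$, $\sup R_{q_\nu}\le(8/5)^2(4/3)^\nu$.
\end{lem}
\head{Proof.} Put $s:=\nu-1/2$. In the convolution at the point $1/y$ we use the
variable $w=1/\si+1/(1/y-\si)\in[4y,+\infty)$. This gives
\[
R_{q_\nu}(1/y)=\frac{2}{\Gamma(\nu)}\int_{4y}^{\infty}\frac{w^se^{y-w}}{\sqrt{w-4y}}\,dw
=\frac{2\sqrt\pi}{\Gamma(\nu)}\,e^{-3y}\,\E(4y+\zeta)^s,
\]
where $\zeta>0$ has density $e^{-\zeta}/\sqrt{\pi\zeta}$. If $s\le0$, the right
hand side is at most its value at $y=0$, which is $2$.

Let $s>0$. We have $w^s\le(4s/3e)^se^{3w/4}$ and $\E e^{3\zeta/4}=2$. For
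$s\le1$ we can first use Jensen's inequality $\E(4y+\zeta)^s\le(4y+1/2)^s$.
Therefore
\[
R_{q_\nu}\le\frac{\sqrt6}{2}\,\Lambda\,h(s)\Big(\frac43\Big)^{\nu},\qquad
h(s):=\frac{\sqrt{2\pi}\,(s/e)^s}{\Gamma(s+1/2)},
\]
with $\Lambda=2$ for $s\ge1$ and $\Lambda=e^{3/8}$ for $s<1$. By the concavity of
$\Gamma'/\Gamma$, we have $(\Gamma'/\Gamma)(s+1/2)\ge\int_s^{s+1}\Gamma'/\Gamma=\log s$,
so $h$ is nonincreasing. Since $h(0^+)=\sqrt2$ and $h(1)=2\sqrt2/e$, the
coefficient of $(4/3)^\nu$ is at most
$\max(\sqrt3\,e^{3/8},4\sqrt3/e)<2.55<(8/5)^2$. \fine

\head{Proof of Prop.\,\ref{pdim}.} Finiteness of $\kappa_{\nu\infty}$ follows from
Lemma \ref{lR} and \eqref{cs}. Let $G_\si(k):=(\pi\si)^{-d/2}e^{-|k|^2/\si}$. Then
\begin{equation}\label{mix}
p_{\nu d}=\int_0^\infty G_\si\,q_\nu(\si)\,d\si,\qquad G_\si*G_\tau=G_{\si+\tau}.
\end{equation}
So in \eqref{dual} we can take $X=\sqrt{\si/2}\,\xi$ and $Y=\sqrt{\tau/2}\,\xi'$.
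Here $\si,\tau$ have density $q_\nu$, the vectors $\xi,\xi'$ are standard
Gaussian in $\R^d$, and all four are independent.

\step{Step 1. Monotonicity.} By this representation, $p_{\nu d}$ is a marginal of
$p_{\nu,d+1}$. Restricting \eqref{dual} to functions of the first $d$
coordinates gives $\kappa_{\nu d}\le\kappa_{\nu,d+1}$.

\step{Step 2. $\kappa_{\nu d}\le\kappa_{\nu\infty}$.} Given $\phi,\psi,\chi$ as in
\eqref{dual}, put $\bar\phi(\si):=(\int\phi^2G_\si)^{1/2}$, and define
$\bar\psi,\bar\chi$ in the same way. By \eqref{mix}, these are unit vectors of
$L^2(q_\nu\,d\si)$. Conditionally on $\si,\tau$, the vectors $X,Y$ are
independent and $X+Y$ has density $G_{\si+\tau}$. The Cauchy--Schwarz inequality gives
\[
\E[\phi(X)\psi(Y)\chi(X+Y)\mid\si,\tau]\le\bar\phi(\si)\bar\psi(\tau)\bar\chi(\si+\tau),
\]
and the expectation of the right hand side is at most $\kappa_{\nu\infty}$.

\step{Step 3. The limit.} The sup defining $\kappa_{\nu\infty}$ in \eqref{dual} can
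be restricted to continuous, compactly supported $\bar\phi,\bar\psi,\bar\chi$.
Given these, put $\phi(k):=\bar\phi(2|k|^2/d)$, and so on. By the law of large
numbers, $(2/d)(|X|^2,|Y|^2,|X+Y|^2)\to(\si,\tau,\si+\tau)$ in probability. So the
norms of $\phi,\psi,\chi$ tend to $1$, and $\E[\phi(X)\psi(Y)\chi(X+Y)]$ tends to
$\E[\bar\phi(\si)\bar\psi(\tau)\bar\chi(\si+\tau)]$. Hence
$\lim_d\kappa_{\nu d}\ge\kappa_{\nu\infty}$. \fine

\section{Proofs for the limit $n\to(d/2)^+$.}\label{small}
By Prop.\,\ref{pdim}, we need only an upper bound for $d=\infty$ and a lower bound
for $d=1$. In both, the idea is that for small $\nu$ the sum of two frequencies
can be replaced by the larger one.

\begin{lem}\label{lup}
For $0<\nu\le1/2$, $\kappa_{\nu\infty}^2\le16/\pi^2+224\,\nu$.
\end{lem}
\head{Proof.} Write $q=q_\nu$. By \eqref{diag}, it suffices to estimate
$\|a*a\|_q^2$ for $a=\phi q\ge0$ with $\int\phi^2q=1$. Put
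\[
F(\tau):=\int_0^\tau a,\qquad M:=F(+\infty)\le1,\qquad
\ep(\tau):=\int_0^\tau\frac\si\tau\,a(\si)\,d\si.
\]
\step{Step 1. Reduction to a local functional.} We have
\[
(a*a)(\rho)^2=4\Big(\int_0^{\rho/2}a(\si)a(\rho-\si)d\si\Big)^2
\le4F(\rho/2)\int_0^{\rho/2}a(\si)a(\rho-\si)^2d\si.
\]
Set $\tau=\rho-\si\ge\si$. Then $F(\rho/2)\le F(\tau)$, and
$q(\tau)/q(\si+\tau)\le(1+\si/\tau)^{\nu+1}\le1+2\si/\tau$. Dividing by $q(\rho)$
and integrating, we get
\begin{equation}\label{loc}
\|a*a\|_q^2\le4\int\phi^2F(F+2\ep)\,q\le4\int\phi^2F^2q+8M\sup\ep.
\end{equation}

\step{Step 2. The main term.} Put $g:=\sqrt{M^2-F^2}$, a nonincreasing function, and
\[
\mu:=\int g\phi\,q=\int_0^M\sqrt{M^2-F^2}\,dF=\frac{\pi M^2}{4},\qquad
D:=\int(g\phi-\mu)^2q.
\]
Then $\int g^2\phi^2q=\mu^2+D$, so
\begin{equation}\label{opial}
4\int\phi^2F^2q=4M^2-\frac{\pi^2M^4}{4}-4D\le\frac{16}{\pi^2}-4D.
\end{equation}

\step{Step 3. The error term.} Let $V(\tau):=\int_\tau^\infty q$. Since $e^{-1/\si}$
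is increasing,
\[
\int_0^\tau\frac\si\tau\,q(\si)d\si\le\frac{\tau^{-\nu}e^{-1/\tau}}{(1-\nu)\Gamma(\nu)}
\le\frac{\nu}{1-\nu}V(\tau)\le2\nu V(\tau).
\]
Using this, the monotonicity of $g$ and the Cauchy--Schwarz inequality, we obtain
at each point $\tau$
\begin{gather*}
\ep\le\sqrt{2\nu V},\qquad
g\ep\le\int_0^\tau\frac\si\tau\,g\phi\,q\,d\si\le2\nu V\mu+\sqrt{2\nu VD},\\
\mu V\le\int_\tau^\infty g\phi\,q+\sqrt{VD}\le(g+\sqrt D)\sqrt V.
\end{gather*}
Multiply the third inequality by $\ep/\sqrt V$ and insert the first two. The
result is $\mu\sqrt V\ep\le2\nu V\mu+2\sqrt{2\nu VD}$, whence
\begin{equation}\label{eps}
\ep\le2\nu+2\sqrt{2\nu D}/\mu.
\end{equation}

\step{Step 4. Conclusion.} If $M\ge1/2$, Eqs.\,\eqref{loc}--\eqref{eps} give
\[
\|a*a\|_q^2\le\frac{16}{\pi^2}+16\nu+\frac{128}{\pi}\sqrt{2\nu D}-4D
\le\frac{16}{\pi^2}+\Big(16+\frac{2048}{\pi^2}\Big)\nu,
\]
and the coefficient of $\nu$ is less than $224$. If $M<1/2$, Eq.\,\eqref{loc} and
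$\ep\le\sqrt{2\nu}$ give $\|a*a\|_q^2\le1+4\sqrt{2\nu}\le3/2+16\nu$. This
suffices, because $3/2<16/\pi^2$. \fine

\begin{lem}\label{llow}
For $0<\nu\le1/4$, $\kappa_{\nu1}\ge4/\pi-C\nu^2$ with an absolute constant $C$.
\end{lem}
\head{Proof.} Write $p=p_{\nu1}$ and $V(x):=2\int_x^\infty p$ for $x\ge0$. Define
$\vartheta(x)\in[0,\pi/2)$ and two even functions $\phi,\chi$ by
\[
V(x)=\frac4\pi\int_{\vartheta(x)}^{\pi/2}\cos^2t\,dt,\qquad
\phi:=\frac1{\cos\vartheta},\qquad\chi:=\tan\vartheta.
\]
The variable $\vartheta(|X|)$ has density $(4/\pi)\cos^2\vartheta$. So
$\E\phi(X)^2=2$, $\E\chi(X)^2=1$ and
\begin{equation}\label{max}
\E[\phi(X)\phi(Y)\chi(\max(|X|,|Y|))]
=\frac{32}{\pi^2}\int_0^{\pi/2}\sin^2\vartheta\,d\vartheta=\frac8\pi.
\end{equation}
We must estimate the loss when the maximum is replaced by $X+Y$.

The function $x^{2n}p(x)$ is increasing and $2n=1+2\nu$, so $2xp(x)\le2\nu V(x)$.
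Also, $V\le(4/\pi)(\pi/2-\vartheta)\cos^2\vartheta\le2\cos^3\vartheta$. Thus
\[
2xp(x)\le\frac{4\nu}{\phi(x)^3},\qquad
x\chi'(x)=\frac\pi4\,\phi(x)^4\cdot2xp(x)\le\pi\nu\,\phi(x).
\]
Let $x>y$ be the larger and the smaller of $|X|,|Y|$, and $L(w):=-\log(1-w)$.
Since $\phi,\chi$ are increasing on $[0,+\infty)$,
\[
\chi(X+Y)\ge\chi(x-y)\ge\chi(x)-\pi\nu\,\phi(x)L(y/x).
\]
Moreover, $p(y)\le p(x)(x/y)^{3/2}$. With $C_0:=\int_0^1w^{-3/2}L(w)dw<\infty$, the
loss in \eqref{max} is therefore at most
\[
2\pi\nu\int_0^\infty2p(x)\phi(x)^3\int_0^x2p(y)L(y/x)\,dy\,dx\le8\pi C_0\nu^2.
\]
Dividing by the product of the three norms, which is $2$, we get the thesis. \fine

\head{Proof of Prop.\,\ref{psmall}.} The first statement follows from
Prop.\,\ref{pdim} and the two lemmas. For fixed $d$ we have
$S_{nd}=M_d(2\nu)^{-1/2}[1+O(\nu)]$, and this gives \eqref{new1}. \fine

\section{Proofs for the limit $n\to+\infty$.}\label{large}
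We begin with a version of the Laplace method for the functional $\N$. For
$\beta>0$, let $\ga>2$ and $\Omega(\beta)>0$ be defined by
\begin{equation}\label{gam}
\ga^2-\ga=2+4\beta,\qquad\Omega(\beta)^4=\frac{8\ga}{(1+\ga)^3}.
\end{equation}
For $\beta=1/2$ and $\beta=1/4$ we have $\ga=(1+\sqrt{17})/2$ and
$\ga=(1+\sqrt{13})/2$, respectively. So
\begin{equation}\label{vals}
\Omega(1/2)=\omega,\qquad\Omega(1/4)^4=4(47-13\sqrt{13}).
\end{equation}

\begin{lem}\label{llap}
Let $x_0>0$, and let $\varphi,u_1,u_3$ be smooth on $(0,+\infty)$, with
$u_1,u_3>0$. Suppose that, for some $\alpha,\beta>0$,
\[
\varphi'(x_0)=\varphi'(2x_0),\qquad\varphi''(x_0)=-2\alpha,\qquad
\varphi''(2x_0)=2\alpha\beta.
\]
Let $I$ be a sufficiently small, fixed compact interval centered at $x_0$. Define
$m_N\ge0$ by
\[
m_N(x,y)^2:=u_1(x)u_1(y)u_3(x+y)\,e^{N[\varphi(x)+\varphi(y)-\varphi(x+y)]}
\]
on $I\times I$, and $m_N:=0$ elsewhere. Then, for $N\to+\infty$,
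\[
\N(m_N)^2=m_N(x_0,x_0)^2\sqrt{\frac{\pi}{2\alpha N}}\;\Omega(\beta)^2\,[1+O(1/N)].
\]
\end{lem}
\head{Proof.} Translate $(x_0,x_0)$ to the origin. The linear terms in the
exponent cancel, so $m_N$ is its value at the origin times
$e_1(x)e_1(y)e_3(x+y)$. Here $e_i=\theta_ie^{-N\Phi_i/2}$ on a small interval and
$e_i=0$ outside it, with $\theta_i(0)=1$, $\Phi_1=\alpha x^2+O(x^3)$ and
$\Phi_3=\alpha\beta x^2+O(x^3)$. We compare these functions with
$e_1^0:=e^{-N\alpha x^2/2}$ and $e_3^0:=e^{-N\alpha\beta x^2/2}$ on $\R$.

\step{Step 1. The Gaussian kernel.} Put
\[
t_1:=2\ga,\qquad t_3:=\frac{2\ga}{\ga-2},\qquad\frac1{r_i}:=\frac12+\frac1{t_i}.
\]
Then $2/r_1+1/r_3=2$, $r_1'=2\ga/(\ga-1)$ and $r_3'=\ga$. By \eqref{young} and
H\"older's inequality,
\begin{equation}\label{yh}
\N\big(e_1(x)e_1(y)e_3(x+y)\big)\le\mathcal Y\,\|e_1\|^2_{L^{t_1}}\|e_3\|_{L^{t_3}},
\end{equation}
and the same holds for the $e_i^0$. In the latter case take
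$A=B=(e_1^0)^{t_1/2}$ and $C=(e_3^0)^{t_3/2}$, so that H\"older's inequality is an
equality. Since $4\beta=(\ga-2)(\ga+1)$,
\[
Ae_1^0=e^{-N\alpha(1+\ga)x^2/2},\qquad Ce_3^0=e^{-N\alpha(\ga^2-1)x^2/4}.
\]
The two exponents are in the ratio $r_1':r_3'$, so \eqref{young} is an equality
too. Thus \eqref{yh} is an equality for the $e_i^0$, realized by $A,B,C$.

For these functions the double integral is $2\pi/[N\alpha(1+\ga)\sqrt\ga]$, while
$\|A\|_{L^2}^4=\pi/(N\alpha\ga)$ and $\|C\|_{L^2}^4=4\pi/[N\alpha\ga(\ga+1)]$. So the
square of either side of \eqref{yh}, for the $e_i^0$, is
\[
2\sqrt{\frac{\pi\ga}{N\alpha(1+\ga)^3}}=\sqrt{\frac{\pi}{2\alpha N}}\;\Omega(\beta)^2.
\]

\step{Step 2. The true kernel.} The Laplace method gives
$\|e_i\|_{L^{t_i}}=\|e_i^0\|_{L^{t_i}}[1+O(1/N)]$, so \eqref{yh} yields the upper
bound. For the lower bound, use the same $A,B,C$ as in Step 1. The double
integral is a two-dimensional Laplace integral, and equals the Gaussian one times
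$1+O(1/N)$. \fine

\head{Proof of Prop.\,\ref{plarge}, item i).} By Prop.\,\ref{pdim}, it suffices to
prove the lower bound for $d=1$ and the upper bound for $d\ge3$. The kernel in
\eqref{dual} is given by
\[
m^2=c_{nd}W^n,\qquad W(k,h):=\frac{1+|k+h|^2}{(1+|k|^2)(1+|h|^2)},
\]
and $c_{nd}=(n/\pi)^{d/2}[1+O(1/n)]$. We write $W_1$ for $W$ in dimension one.

\step{Step 1. The lower bound.} The function $\varphi(x)=-\log(1+x^2)$ satisfies the
assumptions of Lemma \ref{llap} with $x_0=1/\sqrt2$, $\alpha=2/9$, $\beta=1/2$.
Also, $W_1(x_0,x_0)=4/3$. Therefore
\[
\kappa_{\nu1}^2\ge\sqrt{\frac n\pi}\Big(\frac43\Big)^n\sqrt{\frac{9\pi}{4n}}\;\omega^2[1+O(1/n)]
=\sqrt3\,\omega^2\Big(\frac43\Big)^\nu[1+O(1/n)].
\]

\step{Step 2. Localization.} Let $d\ge3$, and write $r=|k|$, $s=|h|$, $t=|k+h|$,
$v=r+s$. We have $W(k,h)\le W_1(r,s)$ and
\[
4(1+r^2)(1+s^2)-3(1+v^2)=(2rs-1)^2+(r-s)^2.
\]
So $W\le4/3$, with equality only for $k=h$, $|k|=x_0$. Moreover,
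$W_1\le1+2rs/[(1+r^2)(1+s^2)]$, so $\limsup W\le1$ at infinity.

Fix a small interval $I$ centered at $x_0$, and let
$\mathcal D:=\{r,s\in I,\ t\ge1\}$. Outside $\mathcal D$ we have $W\le W_*$ for some
$W_*<4/3$, hence $m^2\le c_{nd}W_*^{n-d}W^d$ for $n\ge d$. Now $\N(W^{d/2})$ is
finite, because $H^d(\R^d,\C)$ is an algebra. Consequently
\begin{equation}\label{rem}
\N(m1_{\mathcal D^c})^2=O(n^{d/2}W_*^n).
\end{equation}

\step{Step 3. Reduction to one dimension.} Let $A,B,C\ge0$ be unit vectors of
$L^2(\R^d)$. Let $\bar A(r)^2$ be the surface integral of $A^2$ over the sphere of
radius $r$, and define $\bar B,\bar C$ likewise. These are unit vectors of
$L^2(0,+\infty)$. The Cauchy--Schwarz inequality on the product of the spheres
$|k|=r$, $|h|=s$ gives
\begin{equation}\label{rad}
\iint_{\mathcal D}mABC\le\iint_{I\times I}\bar A(r)\bar B(s)
\Big(\int_1^{v}\bar C(t)^2m^2J\,dt\Big)^{1/2}dr\,ds.
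\end{equation}
Here $m^2$ is regarded as a function of $r,s,t$, and $J\,dr\,ds$ is the measure of
$\{k:|k|\in dr,\ |z-k|\in ds\}$ for a fixed $z$ with $|z|=t$. Put $\delta:=(d-1)/2$.
Cylindrical coordinates about $z$ give
\[
J=\frac{2\pi^\delta}{\Gamma(\delta)}\,\eta^{d-3}\,\frac{rs}{t},\qquad
\eta^2=\frac{(v^2-t^2)(t^2-(r-s)^2)}{4t^2},
\]
where $\eta$ is the distance of $k$ from the axis. For $1\le t\le v$ we have
\[
\eta^2\le\frac{v^2-t^2}{4},\qquad
\frac{rs}{t}\le\frac{v^2}{4t}\le\frac v4\,\frac{1+v^2}{1+t^2},\qquad
W=W_1(r,s)\,\frac{1+t^2}{1+v^2}.
\]
It follows that $m^2J\le b_n(1+v^2)^\delta W_1(r,s)^n\,j(t,v)$, where
\begin{gather*}
j(t,v):=\frac{\Gamma(n-1+\delta)}{\Gamma(\delta)\Gamma(n-1)}\,
\frac{2v(v^2-t^2)^{\delta-1}(1+t^2)^{n-1}}{(1+v^2)^{n-1+\delta}},\\
b_n:=c_{nd}\Big(\frac\pi4\Big)^\delta\frac{\Gamma(n-1)}{\Gamma(n-1+\delta)}
=4^{-\delta}\sqrt{\frac n\pi}\;[1+O(1/n)].
\end{gather*}
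The substitution $w=(v^2-t^2)/(1+t^2)$ shows that $\int_t^\infty j(t,v)dv=1$. So
the function $v\mapsto(\int_1^v\bar C(t)^2j(t,v)dt)^{1/2}$ has norm at most $1$ in
$L^2(1,+\infty)$. Hence \eqref{rad} bounds $\N(m1_{\mathcal D})$ by $\N$ of the
one-dimensional kernel $[b_n(1+v^2)^\delta W_1^n]^{1/2}1_{I\times I}$.

\step{Step 4. Conclusion.} Apply Lemma \ref{llap} with $u_1=1$ and
$u_3(v)=(1+v^2)^\delta$, noting that $u_3(2x_0)=3^\delta$ and $n-\delta=\nu+1/2$. We get
\[
\N(m1_{\mathcal D})^2\le\frac32\Big(\frac43\Big)^{n-\delta}\omega^2[1+O(1/n)]
=\sqrt3\,\omega^2\Big(\frac43\Big)^\nu[1+O(1/n)].
\]
The contribution \eqref{rem} is exponentially smaller, so the upper bound matches
Step 1. Finally, $S_{nd}=(4\pi n)^{-d/4}[1+O(1/n)]$ gives \eqref{new2}. \fine

\head{Proof of Prop.\,\ref{plarge}, item ii).} The constant $\kappa(p)$ is invariant
under dilations of $p$. So we can replace $q_\nu$ by
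$\nu^\nu\si^{-\nu-1}e^{-\nu/\si}/\Gamma(\nu)$. With
$\varphi(\si):=-\log\si-1/\si$ and $w:=(\si+\tau)/(\si\tau)$, the kernel is given by
\[
m^2=\frac{\nu^\nu}{\Gamma(\nu)}\,wU^\nu,\qquad
U:=e^{\varphi(\si)+\varphi(\tau)-\varphi(\si+\tau)}
=w\exp\Big[-w\Big(1-\frac{\si\tau}{(\si+\tau)^2}\Big)\Big].
\]
We have $U\le we^{-3w/4}\le4/(3e)$. Furthermore, $U\to4/(3e)$ forces $w\to4/3$ and
$\si/\tau\to1$, that is, $\si,\tau\to3/2$. So $U\le U_*<4/(3e)$ outside any square
$I\times I$ centered at $(3/2,3/2)$. Since
$\N(\sqrt{wU})=\kappa(q_1)<\infty$, this region contributes
$O(U_*^\nu\nu^\nu/\Gamma(\nu))^{1/2}$ to $\N(m)$, which is exponentially smaller
than $(4/3)^{\nu/2}$.

On $I\times I$, Lemma \ref{llap} applies with $x_0=3/2$, $\alpha=2/27$, $\beta=1/4$.
Thus
\begin{align*}
\kappa_{\nu\infty}^2&=\frac{\nu^\nu}{\Gamma(\nu)}\,\frac43\Big(\frac4{3e}\Big)^\nu
\sqrt{\frac{27\pi}{4\nu}}\;\Omega(1/4)^2[1+O(1/\nu)]\\
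&=\sqrt6\,\Omega(1/4)^2\Big(\frac43\Big)^\nu[1+O(1/\nu)],
\end{align*}
and \eqref{vals} gives the thesis. \fine

\section{Proof for the exact value of $K_{11}$.}\label{one}
\head{Proof of Prop.\,\ref{pone}.} By \eqref{diag},
$K_{11}=\sup\|f^2\|_1/\|f\|_1^2$ over nonzero $f\in H^1(\R,\C)$. Put
\[
P(t):=(1-t)(1-4t),\qquad c:=\int_0^{1/4}\sqrt{P(t)}\,dt=\frac{20-9\log3}{64}.
\]
\step{Step 1. The upper bound.} Let $\rho:=|f|$ and $\lambda:=4\max\rho^2$. We have
$|f'|\ge|\rho'|$, and $\rho^2$ goes from $0$ to $\lambda/4$ and back to $0$. Therefore
\begin{align}
\lambda\|f\|_1^2-\|f^2\|_1^2
&=\int\big[(\lambda-\rho^2)\rho^2+(\lambda-4\rho^2)|f'|^2\big]dx\notag\\
&\ge\int\sqrt{(\lambda-\rho^2)(\lambda-4\rho^2)}\;|(\rho^2)'|\,dx\ge2c\lambda^2.\label{bog}
\end{align}
Hence $\|f^2\|_1^2\le\lambda\|f\|_1^2-2c\lambda^2\le\|f\|_1^4/(8c)$.

\step{Step 2. Equality.} The function \eqref{extr} is even, decreases from $1/2$
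to $0$ on $[0,+\infty)$, and satisfies $(1-4f^2)f'^2=(1-f^2)f^2$ for $x\ne0$. Using
$t=f^2$ as a variable, we find
\[
\|f\|_1^2=\int_0^{1/4}\frac{2-5t}{\sqrt{P}}\,dt
=\int_0^{1/4}\big[4\sqrt P-(2t\sqrt P)'\big]dt=4c.
\]
So $f\in H^1$, $\lambda=1$, and \eqref{bog} is an equality. Thus $\|f^2\|_1^2=2c$
and $K_{11}^2=1/(8c)$.

\step{Step 3. Higher dimensions.} For $\nu=1/2$ we have $K^+_{nd}=\sqrt2\,S_{nd}$, and
$S_{11}=1/\sqrt2$. By Prop.\,\ref{pdim},
$K_{nd}/K^+_{nd}\ge\kappa_{1/2,1}/\sqrt2=K_{11}$. \fine

\section{Proofs for the bounds at arbitrary $n$ and $d$.}\label{all}
\head{Proof of Prop.\,\ref{pall}.} Write $p=p_{\nu d}$, $R=R_p$ and $R^*=\sup R$.

\step{Step 1. The bound on $K^+_{nd}$.} By \eqref{mix},
$p*p=\int G_\si\,(q_\nu*q_\nu)(\si)\,d\si\le p\,\sup R_{q_\nu}$. Now use Lemma \ref{lR}.

\step{Step 2. The strict inequality.} The analytic function $R$ is not constant,
because it tends to $2$ at infinity while $\int Rp=1$. So $\{R=R^*\}$ has measure zero.

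Suppose $\kappa(p)^2=R^*$. By \eqref{diag}, there are $a_j\ge0$ with $\|a_j\|_p=1$
and $\int\rho_j\to R^*$, where $\rho_j:=(a_j*a_j)^2/p$. By \eqref{cs},
$\rho_j\le RP_j$ for some probability densities $P_j$. Hence
$\int(R^*-R)P_j\to0$, and so $\int_{\{R\le R^*-\ep\}}\rho_j\to0$ for each $\ep>0$.

On the other hand, $a_j*a_j\le\|a_j\|_{L^2}^2\le p(0)$, so the $\rho_j$ are
uniformly bounded on each ball $B_L:=\{|k|<L\}$. The measure of
$B_L\cap\{R>R^*-\ep\}$ tends to zero with $\ep$. Therefore $\int_{B_L}\rho_j\to0$, and
\[
\Big(\int_{B_{L/2}}a_j\Big)^2\le\int_{B_L}a_j*a_j\le\Big(\int_{B_L}\rho_j\Big)^{1/2}\to0.
\]
The integral of $a_j$ outside $B_{L/2}$ is at most $(\int_{|k|\ge L/2}p)^{1/2}$, and
$L$ is arbitrary; so $\|a_j\|_{L^1}\to0$. But
$p(k+h)^{-1/2}\le2^n[p(k)^{-1/2}+p(h)^{-1/2}]$, which implies
$\|a_j*a_j\|_p\le2^{n+1}\|a_j\|_{L^1}\|a_j\|_p\to0$. This is a contradiction.

\step{Step 3. The lower bound.} By Prop.\,\ref{pdim} we can take $d=1$. We will show that
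\begin{equation}\label{low}
\kappa_{\nu1}^2\ge\frac{3\sqrt3}{8}\Big(\frac43\Big)^\nu,
\end{equation}
which suffices since $3\sqrt3/8>16/25$. For $\nu\le3/2$, this follows from
$\kappa_{\nu1}\ge1$.

Let $\nu\ge3/2$, that is, $n\ge2$. Take a Gaussian pair $(X,Y)$ with means
$1/\sqrt2$, variances $1/(2n)$ and correlation $-1/2$, and call $\varpi$ its density.
The sum $Z:=X+Y$ has mean $\sqrt2$ and variance $1/(2n)$. Let $A^2,B^2,C^2$ be the
densities of $X,Y,Z$. Then $\kappa_{\nu1}\ge\E[m_pA(X)B(Y)C(Z)/\varpi]$, and Jensen's
inequality gives
\begin{equation}\label{jen}
\log\kappa_{\nu1}^2\ge\log c_{n1}+n\,\E[\ell(Z)-2\ell(X)]
+\frac12\log\frac{\pi e}{n}+\log\frac34,
\end{equation}
where $\ell(x):=\log(1+x^2)$. One has $\ell''\ge-1/4$, $\ell''(1/\sqrt2)=4/9$ and
\[
\ell''''(x)=\frac{12(6x^2-1-x^4)}{(1+x^2)^4}\le6;
\]
the last inequality follows from $3-8x^2+8x^4>0$. By Taylor's formula,
\[
\E\ell(Z)\ge\log3-\frac1{16n},\qquad
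\E\ell(X)\le\log\frac32+\frac1{9n}+\frac3{16n^2}.
\]
Since $1/16+2/9+3/(8n)<1/2$ for $n\ge2$, Eq.\,\eqref{jen} yields
\[
\kappa_{\nu1}^2\ge\frac{\sqrt3}{2}\,\frac{\Gamma(n)}{\sqrt n\,\Gamma(n-1/2)}\Big(\frac43\Big)^\nu.
\]
By log-convexity, $\Gamma(n+1/2)\le\sqrt n\,\Gamma(n)$. So the middle factor is at
least $1-1/(2n)\ge3/4$, and \eqref{low} follows. \fine

\end{document}
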